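\documentclass[11pt]{amsart}
\usepackage{amssymb}

\title[Contact diffeomorphisms without Hodge theory]{Folland--Stein Contact
Diffeomorphisms without Hodge Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{subsection}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\G{\Gamma}
\newcommand\dH{d_H}
\newcommand\id{\mathrm{id}}
\newcommand\Lie{\mathcal{L}}
\newcommand\Diff{\mathcal{D}^s(M)}
\newcommand\Dcont{\mathcal{D}^s_{cont}(M)}
\newcommand\Gs{\mathcal{G}^s(M)}
\newcommand\Gcont{\Gamma^s_{cont}(TM)}
\newcommand\cZ{\mathcal{Z}^s}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cR{\mathcal{R}}
\newcommand\cU{\mathcal{U}}
\newcommand\cW{\mathcal{W}}
\newcommand\eps{\varepsilon}

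\begin{document}

\begin{abstract}
Bland and Duchamp proved that the contact diffeomorphisms of Folland--Stein
class $\G^s$, $s\ge 2n+4$, of a compact contact manifold $M^{2n+1}$ form a
topological group and a smooth Hilbert manifold. A short proof of their
theorem is given. The Hodge theory of the Rumin complex, and the subelliptic
estimates on which it rests, are replaced by one bilinear estimate obtained
by mollification.
\end{abstract}

\maketitle

\section{Introduction}

A strongly pseudoconvex CR manifold carries a contact structure. Its
tangential Cauchy--Riemann operators satisfy sharp estimates in the spaces
$\G^s$ of Folland and Stein \cite{FS}, which count derivatives along the
contact distribution $H$. To classify CR structures of class $\G^s$, one
needs a group of contact diffeomorphisms of the same class, together with
coordinates on that group.

Omori \cite{O} studied the contact group by means of ordinary Sobolev
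spaces. Folland--Stein coordinates near the identity were found by Bland
\cite{B} for $S^3$, and by Biquard \cite{Bi} in the presence of a free
transverse circle action. The general case is due to Bland and Duchamp
\cite{BD1}, who applied it to CR structures in \cite{BD2}. They showed that
for $s\ge 2n+4$ the $\G^s$ contact diffeomorphisms of a compact manifold
$M^{2n+1}$ form a topological group and a smooth Hilbert manifold,
parameterized near the identity by contact vector fields. Their coordinates
are assembled from the Green operators of Rumin's complex \cite{R}. The
construction needs maximal hypoelliptic estimates of every order, and
separate formulas in dimension three. Homotopy formulas and Hodge
decompositions for this complex have since been developed further
\cite{BFP,BR}, but we know of no other proof of the theorem.

Here we prove it without solving any subelliptic equation. Let $\eta$ be the
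contact form, and write $\dH f=df|_H$. The contact condition is
$F^*\eta|_H=0$, and its linearization at the identity has range
\[
   \cZ=\dH\G^s(M)+\G^s(H^*)\,.
\]
We take this range as the target of the nonlinear operator, so that the
linearization is surjective by definition. What must be proved is that
$F\mapsto F^*\eta|_H$ maps smoothly into $\cZ$. Since $F^*\eta|_H$ is a sum
of terms $a\,\dH b$, this reduces to the estimate
\[
   \|a\,\dH b\|_{\cZ}\le C\,\|a\|_s\|b\|_s\,,
\]
which follows from the Leibniz rule once $a$ and $b$ are mollified in a
suitable way. The only fact about Folland--Stein spaces that we quote is the
Sobolev embedding theorem.

Several of the ideas are borrowed. Presenting a group of diffeomorphisms as
a regular level set is the method of Ebin and Marsden \cite{EM}. Our
splitting of $a\,\dH b$ is a form of Bony's paraproduct \cite{Bo}; in
Euclidean space, Street and Yao \cite{SY} have used paraproducts to replace
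a form by a more regular one with the same differential. The product
estimate of Section~\ref{sec:products} and the induction in
Section~\ref{sec:comp} follow \cite{BD1}, which in turn follows Ebin
\cite{E}. Both are proved again here.

Section~\ref{sec:analysis} contains the analysis and ends with the bilinear
estimate. In Section~\ref{sec:group} we obtain the topological group
(Theorem~\ref{thm:group}), and in Section~\ref{sec:manifold} the Hilbert
manifold (Theorem~\ref{thm:manifold}). The last subsection, which is not
needed for these two theorems, shows that a single parameterization by
contact vector fields serves for all $s$ (Theorem~\ref{thm:param}). We do
not revisit the supplementary results of \cite[\S\S4.5--4.6]{BD1} on
differentiability of composition and on a priori estimates.

\subsection{Notation}

The manifold $M$ is compact, without boundary, and of dimension $2n+1$. As
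in \cite{BD1}, it has a contact form $\eta$ with kernel $H$; for the other
case see Remark~\ref{rem:cover}. We write $A\prec B$ if $A\le CB$ with $C$
independent of the functions involved, and of the smoothing parameter $t$.

We regard $M$ as a submanifold of $\R^N$, with coordinates $x^j$ and
standard basis $e_j$. Let $P(x)$ be the orthogonal projection of $\R^N$ onto
$H_x$. The vector fields $X_j=Pe_j$, $1\le j\le N$, span $H$, and
\begin{equation}\label{eq:span}
   \beta=\sum_j\beta(X_j)\,\dH x^j\qquad\text{for }\beta\in H^*.
\end{equation}
The vector $\nabla f=(X_1f,\dots,X_Nf)\in H$ is the horizontal gradient of
$f$. For $I=(i_1,\dots,i_k)$ we put $X_I=X_{i_1}\cdots X_{i_k}$ and $|I|=k$.

A \emph{Darboux chart} has coordinates
$p=(u,v,w)\in\R^n\times\R^n\times\R$ in which $\eta=dw-v\cdot du$. Such
charts cover $M$. In a Darboux chart, $H$ has the frame
\[
   E_j=\partial_{u_j}+v_j\partial_w\,,\qquad E_{n+j}=\partial_{v_j}\,,
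   \qquad 1\le j\le n,
\]
and $\partial_w=[E_{n+1},E_1]$. The operators $E_I$ are defined like the
$X_I$. It is convenient to let $E_0$ denote the identity operator.

\section{Analysis in Folland--Stein spaces}
\label{sec:analysis}

In this section we introduce a smoothing operator that commutes with the
horizontal frame, and collect the basic facts about products and manifolds
of maps. We then use the smoothing operator to prove the bilinear estimate.

\subsection{Function spaces and smoothing}

Let $\G^k=\G^k(M)$ be the Hilbert space of functions whose distributional
derivatives $X_If$, $|I|\le k$, lie in $L^2$, with
\[
   \|f\|_k^2=\sum_{|I|\le k}\int_M|X_If|^2 .
\]
The same formula defines $\G^k(M,\R^N)$, and $\G^k(TM)$ is its closed
subspace of tangent fields. A section $\beta$ of $H^*$ lies in $\G^k(H^*)$
if every $\beta(X_j)$ lies in $\G^k$. For functions supported in a fixed
compact subset $K$ of a Darboux chart, the $E_I$ and Lebesgue measure give
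an equivalent norm, which we also denote by $\|\cdot\|_k$.

Fix such a set $K$. For $h=(h',h'',h^0)\in\R^n\times\R^n\times\R$, put
\[
   \tau_h(p)=p+\ell_p(h)\,,\qquad \ell_p(h)=(h',\,h'',\,h^0+h''\cdot u)\,.
\]
These are the left translations of the Heisenberg group. They preserve $du$,
$dv$ and $\eta$, and hence also the $E_j$ and Lebesgue measure. Choose an
even function $\varphi\ge0$ in $C_c^\infty(\R^{2n+1})$ with integral $1$.
For $f$ supported in $K$, define
\[
   S_tf(p)=\int f(\tau_{th}\,p)\,\varphi(h)\,dh\,,\qquad 0\le t\le1,
\]
and write $\dot S_tf=\partial_tS_tf$. We take the support of $\varphi$ so
small that all the functions $S_tf$ are supported in one compact subset of
the chart. Note that $th$ is the ordinary scalar multiple of $h$, not a
Heisenberg dilate.

\begin{lemma}\label{lem:smoothing}
Let $f$ be supported in $K$, and let $0<t\le1$ and $0<\theta<1$.
\begin{enumerate}
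\item[(i)] $S_t$ commutes with each $E_j$ and does not increase the $L^2$
norm or the supremum norm. If $f\in L^2$, then $S_tf\to f$ in $L^2$ as
$t\to0$.
\item[(ii)] If $f\in\G^m$, then $S_tf$ is smooth and
$\|S_tf\|_{m+k}\prec t^{-k}\|f\|_m$.
\item[(iii)] In terms of the ordinary H\"older norms,
\[
  \|\dot S_tf\|_\infty\prec t^{\theta-1}\|f\|_{C^{0,\theta}}
  \quad\text{and}\quad
  \|\dot S_tf\|_\infty\prec t^{\theta}\|f\|_{C^{1,\theta}}\,.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds for each operator $f\mapsto f\circ\tau_{th}$, and so for
their average. Since $\det\ell_p=1$,
\[
   S_tf(p)=t^{-2n-1}\int f(q)\,
        \varphi\bigl(\ell_p^{-1}(q-p)/t\bigr)\,dq\,.
\]
Differentiating in $p$ shows that every partial derivative of $S_tf$ of
order at most $k$ is bounded by
$Ct^{-k}\int_{\operatorname{supp}\varphi}|f(\tau_{th}\,p)|\,dh$. Minkowski's
inequality gives (ii) for $m=0$, and (i) then gives it for all $m$.

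Differentiating in $t$ instead, we get
\[
   \dot S_tf(p)=t^{-1}\int f\bigl(p+t\ell_p(h)\bigr)\,\psi(h)\,dh\,,
   \qquad \psi=-\operatorname{div}(h\varphi)\,.
\]
The function $\psi$ is even and has integral zero, so it annihilates affine
functions of $h$. Subtracting from $f$ its Taylor polynomial at $p$ of
degree $0$ or $1$ proves (iii).
\end{proof}

By (i), (ii) and a partition of unity, $C^\infty(M)$ is dense in $\G^k$. Our
spaces therefore coincide with the completions used in \cite{BD1}.

The first inequality below is the Sobolev embedding theorem of Folland and
Stein \cite[Theorems 20.1 and 21.1]{FS}; see also \cite[\S5]{F}. The second
follows from the first, because $\partial_w=[E_{n+1},E_1]$.

\begin{lemma}[Folland--Stein]\label{lem:sobolev}
For $\theta=1/4$,
\[
   \|f\|_{C^{0,\theta}}\prec\|f\|_{n+2}\quad\text{and}\quad
   \|f\|_{C^{1,\theta}}\prec\|f\|_{n+4}\,.
\]
\end{lemma}

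From now on $\theta=1/4$.

\subsection{Products and composition with smooth maps}
\label{sec:products}

\begin{lemma}\label{lem:product}
If $m\ge2n+3$ and $0\le k\le m$, then $\|fg\|_k\prec\|f\|_m\|g\|_k$. In
particular, $\G^m$ is a Banach algebra under an equivalent norm.
\end{lemma}

\begin{proof}
By density we may take $f$ and $g$ smooth. Consider a term $X_Jf\,X_Kg$ with
$|J|+|K|\le k$. If $|J|\le n+1$, Lemma~\ref{lem:sobolev} gives
$\|X_Jf\|_\infty\prec\|f\|_m$. Otherwise $|K|\le k-n-2$, and it gives
$\|X_Kg\|_\infty\prec\|g\|_k$. Estimate the remaining factor in $L^2$.
\end{proof}

\begin{lemma}\label{lem:left}
Let $m\ge2n+3$, and let $\phi$ be smooth on an open set $O\subset\R^d$. Then
$F\mapsto\phi\circ F$ is a smooth map from the open set
$\{F\in\G^m(M,\R^d):F(M)\subset O\}$ to $\G^m$. If
$\phi\in C_c^\infty(\R^d)$, this map is bounded on bounded sets.
\end{lemma}

\begin{proof}
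We use the classical Fourier calculus for Banach algebras. Smoothness is a
local question and $\G^m\subset C^0$, so we may assume that
$\phi\in C_c^\infty(\R^d)$. For smooth $F$ and $|I|\le m$, the derivative
$X_Ie^{i\xi\cdot F}$ is a sum of terms
$e^{i\xi\cdot F}\prod_l(i\xi\cdot X_{I_l}F)$ with $\sum|I_l|=|I|$. All but
at most one of the $|I_l|$ are at most $\lfloor m/2\rfloor\le m-n-2$. By
Lemma~\ref{lem:sobolev},
\[
   \|e^{i\xi\cdot F}\|_m\prec(1+|\xi|\,\|F\|_m)^m .
\]
The exponential of a Banach algebra is smooth, so this bound extends to all
$F$ of class $\G^m$. Moreover, on bounded sets the $k$-th derivative of
$F\mapsto e^{i\xi\cdot F}$ has norm $O((1+|\xi|)^{m+k})$. Since $\hat\phi$
decreases rapidly, the formula
$\phi\circ F=\int\hat\phi(\xi)e^{i\xi\cdot F}d\xi$ converges in $\G^m$ and
may be differentiated in $F$ any number of times.
\end{proof}

The derivatives of this map can be computed pointwise, since evaluation is
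continuous. The function $\phi$ may also depend on the point of $M$ and on a
real parameter $t$: apply the lemma to $(t,\id,F)$.

\subsection{The manifold of maps}

\emph{For the rest of the paper, $s\ge2n+4$.} Let $\G^s(M,M)$ be the set of
$F\in\G^s(M,\R^N)$ with $F(M)\subset M$.

\begin{lemma}\label{lem:maps}
$\G^s(M,M)$ is a smooth submanifold of $\G^s(M,\R^N)$. Its tangent space at
$F$ consists of the $Y\in\G^s(M,\R^N)$ with $Y(x)\in T_{F(x)}M$ for all $x$.
\end{lemma}

\begin{proof}
The argument is H.~Cartan's \cite{C}. Let $r$ be a smooth retraction of a
tubular neighbourhood onto $M$. The map $\cR(F)=r\circ F$ is smooth,
$\cR\circ\cR=\cR$, and its fixed point set is $\G^s(M,M)$. Translate a fixed
point to the origin, and let $\pi$ be the projection $D\cR(0)$. The map
$\kappa=\pi\cR+(1-\pi)(1-\cR)$ satisfies $D\kappa(0)=1$ and
$\kappa\circ\cR=\pi\circ\kappa$. It is thus a local chart that carries the
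fixed point set to the range of $\pi$, which is the stated space.
\end{proof}

Let $\exp$ be the exponential map of a smooth metric on $M$, and put
$F_X=\exp\circ X$. By Lemma~\ref{lem:left}, the map $X\mapsto F_X$ and its
inverse are smooth on the set of uniformly small $X\in\G^s(TM)$ and on its
image. The same holds for vector fields along any smooth map. Our smooth
structure is therefore the one used in \cite{BD1}.

Since $\G^s\subset C^1$ continuously, the $C^1$ diffeomorphisms in
$\G^s(M,M)$ form an open subset, which we denote by $\Diff$.

\subsection{Contact vector fields}

Because $d\eta$ is nondegenerate on $H$, the map
\begin{equation}\label{eq:pair}
   X\mapsto\bigl(\eta(X),\,d\eta(X,\cdot)|_H\bigr)
\end{equation}
identifies $\G^s(TM)$ with $\G^s\oplus\G^s(H^*)$. By Cartan's formula, the
bounded operator
\[
   L:\G^s(TM)\to\G^{s-1}(H^*)\,,\qquad LX=(\Lie_X\eta)|_H\,,
\]
then becomes $L(g,\beta)=\dH g+\beta$. Its kernel is the space $\Gcont$ of
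\emph{contact vector fields}. These are the fields $X_g=(g,-\dH g)$ for
which both $g$ and $\dH g$ are of class $\G^s$. Thus $g\mapsto X_g$ is an
isomorphism
\begin{equation}\label{eq:gen}
   \G^{s+1}(M)\simeq\Gcont\,.
\end{equation}
In particular, smooth contact vector fields are dense in $\Gcont$.

We let $\cZ=\dH\G^s+\G^s(H^*)$ be the range of $L$, with the Hilbert norm of
the quotient $\G^s(TM)/\ker L$. It is continuously embedded in
$\G^{s-1}(H^*)$.

\subsection{A bilinear estimate}

For smooth functions $f$ and $g$ supported in a compact subset $K$ of a
Darboux chart, define
\[
   \Pi(f,g)=\int_0^1\dot S_tf\cdot S_tg\,dt\,.
\]

\begin{lemma}\label{lem:Pi}
For $1\le j\le2n$:
\begin{enumerate}
\item[(a)] $E_j\Pi(f,g)=\Pi(E_jf,g)+\Pi(f,E_jg)$;
\item[(b)] $\Pi(f,g)+\Pi(g,f)=S_1f\,S_1g-fg$;
\item[(c)] $\|\Pi(f,g)\|_0+\|\Pi(g,f)\|_0\prec\|f\|_{n+2}\|g\|_0$;
\item[(d)] $\|\Pi(f,E_jg)\|_0\prec\|f\|_{n+4}\|g\|_0$.
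\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because $E_j$ commutes with $S_t$, and (b) is the fundamental
theorem of calculus. By Lemmas~\ref{lem:smoothing} and \ref{lem:sobolev},
\begin{align*}
   \|\dot S_tf\cdot S_tg\|_0&\prec t^{\theta-1}\|f\|_{n+2}\cdot\|g\|_0\,,\\
   \|\dot S_tf\cdot S_tE_jg\|_0&\prec
          t^{\theta}\|f\|_{n+4}\cdot t^{-1}\|g\|_0\,.
\end{align*}
Integration gives (d) and the bound for $\Pi(f,g)$ in (c). The bound for
$\Pi(g,f)$ then follows from (b).
\end{proof}

\begin{lemma}\label{lem:Pi-s}
For $0\le j\le2n$, we have $\|\Pi(a,E_jb)\|_s\prec\|a\|_s\|b\|_s$.
\end{lemma}

\begin{proof}
Let $|I|\le s$. By (a), $E_I\Pi(a,E_jb)$ is a sum of terms
$\Pi(E_Ja,E_Kb)$ with $|J|\le s$ and $|J|+|K|\le s+1$. If $|K|=s+1$, then
$J$ is empty and (d) applies. Otherwise both orders are at most $s$, and the
smaller is at most $\lfloor(s+1)/2\rfloor\le s-n-2$, so (c) applies.
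\end{proof}

\begin{proposition}\label{prop:W}
There is a bilinear map $W$, bounded from $\G^s\times\G^s$ to $\G^s(TM)$ for
every $s\ge2n+4$, such that
\[
   L\,W(a,b)=a\,\dH b\,.
\]
In particular, $a\,\dH b\in\cZ$ whenever $a,b\in\G^s$.
\end{proposition}

\begin{proof}
By density it is enough to consider smooth $a$ and $b$. Choose finitely many
smooth functions $\rho_\alpha$, each supported in a Darboux chart, with
$\sum\rho_\alpha^2=1$. Since $\sum\rho_\alpha\,d\rho_\alpha=0$,
\[
   a\,\dH b=\sum_\alpha(\rho_\alpha a)\,\dH(\rho_\alpha b)\,.
\]
We may therefore assume that $a$ and $b$ are supported in a fixed compact
subset of one chart. Apply (b) to $a$ and $E_jb$, and then apply (a) to
$\Pi(b,a)$. For $1\le j\le 2n$ the result is
\begin{equation}\label{eq:split}
\begin{split}
   a\,E_jb&=-E_j\Pi(b,a)+\beta_j\,,\\
   \beta_j&=S_1a\,E_jS_1b+\Pi(b,E_ja)-\Pi(a,E_jb)\,.
\end{split}
\end{equation}
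Define $\beta$ by $\beta(E_j)=\beta_j$, and let $W(a,b)$ correspond to the
pair $(-\Pi(b,a),\beta)$ under \eqref{eq:pair}. Then $LW(a,b)=a\,\dH b$. The
terms containing $\Pi$ are bounded by Lemma~\ref{lem:Pi-s}. For the
remaining term, Lemmas~\ref{lem:smoothing}(ii) and \ref{lem:product} give
$\|S_1a\,E_jS_1b\|_s\prec\|a\|_0\|b\|_0$.
\end{proof}

\section{The group structure}
\label{sec:group}

Let $\Gs$ be the set of all $F\in\Diff$ with $dF(H)=H$. It is closed in
$\Diff$. Following \cite{BD1}, we let $\Dcont\subset\Gs$ be the closure in
$\Diff$ of the group of smooth contact diffeomorphisms. In this section we
show that both are topological groups.

\subsection{Estimates for composition}
\label{sec:comp}

\begin{proposition}\label{prop:comp}
For $F\in\Gs$ and $0\le k\le s$, the operators $f\mapsto f\circ F$ and
$f\mapsto f\circ F^{-1}$ are bounded on $\G^k$. Their norms are locally
bounded functions of $F$.
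\end{proposition}

\begin{proof}
Let $A$ be the $N\times N$ matrix with entries $A_{ji}=X_jF^i$, that is, the
transpose of $dF\circ P$. Because $F$ is contact, $A(x)$ has kernel
$H_{F(x)}^\perp$ and range $H_x$. The matrix $AA^T+1-P$ is therefore
invertible. If we set
\[
   A'=A^T(AA^T+1-P)^{-1},
\]
then $A'A$ is the orthogonal projection onto $H_{F(x)}$. Both $A$ and $A'$
lie in $\G^{s-1}$ and depend continuously on $F$, by Lemma~\ref{lem:left}
with $m=s-1$. For $f$ of class $C^1$, the chain rule gives the first of the
identities
\[
   \nabla(f\circ F)=A\,\bigl((\nabla f)\circ F\bigr)\,,\qquad
   \nabla(f\circ F^{-1})=(A'\,\nabla f)\circ F^{-1}.
\]
To get the second, apply the first to $f\circ F^{-1}$ and multiply by $A'$.

For $k=0$ the proposition follows from the change of variables formula,
since $\G^s\subset C^1$. Assume it for some $k<s$, and let $f$ be smooth. By
Lemma~\ref{lem:product} with $m=s-1$, both right-hand sides above have
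$\G^k$ norm at most $C\|f\|_{k+1}$, with $C$ locally bounded in $F$. This is
the required estimate in $\G^{k+1}$. It extends to all $f\in\G^{k+1}$ by
density.
\end{proof}

\subsection{Continuity of the group operations}

\begin{theorem}\label{thm:group}
For $s\ge2n+4$, $\Gs$ is a topological group and $\Dcont$ is a closed
subgroup.
\end{theorem}

\begin{proof}
Applying Proposition~\ref{prop:comp} to the components of $G\in\Gs$ and of
$\id$ shows that $G\circ F$ and $F^{-1}$ belong to $\Gs$.

Fix $F_0\in\Gs$ and $f_0\in\G^s$. For $F$ near $F_0$, any $f\in\G^s$, and
any smooth $g$,
\[
  \|f\circ F-f_0\circ F_0\|_s\prec
  \|f-g\|_s+\|g\circ F-g\circ F_0\|_s+\|g-f_0\|_s\,.
\]
By Lemma~\ref{lem:left}, the middle term tends to zero as $F\to F_0$. Taking
$g$ close to $f_0$ shows that $(f,F)\mapsto f\circ F$ is continuous. Hence
multiplication is continuous. So is inversion, because
\begin{align*}
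  \|F^{-1}-F_0^{-1}\|_s
  &=\|(F_0^{-1}\circ F_0-F_0^{-1}\circ F)\circ F^{-1}\|_s\\
  &\prec\|F_0^{-1}\circ F_0-F_0^{-1}\circ F\|_s\longrightarrow0\,.
\end{align*}
Finally, the closure of a subgroup of a topological group is a subgroup.
\end{proof}

\section{The smooth structure}
\label{sec:manifold}

In this section we show that $\Gs$ is a regular level set in $\Diff$, and
that $\Dcont$ is a union of its components. We then construct explicit
coordinates near the identity.

\subsection{The contact condition as a regular equation}

Choose $a_i\in C_c^\infty(\R^N)$ with $\eta=\sum a_i\,dx^i$ on $M$. For
$F\in\Diff$, put
\[
   \Phi(F)=F^*\eta|_H=\sum_i(a_i\circ F)\,\dH F^i\,,\qquad
   \Lambda(F)=\sum_iW(a_i\circ F,F^i)\,.
\]
By Lemma~\ref{lem:left} and Proposition~\ref{prop:W}, the map
$\Lambda:\Diff\to\G^s(TM)$ is smooth and $\Phi=L\circ\Lambda$. Hence
$\Phi:\Diff\to\cZ$ is smooth. Its zero set is $\Gs$.

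\begin{proposition}\label{prop:regular}
$\Gs$ is a closed smooth Hilbert submanifold of $\Diff$, and
\[
   T_F\Gs=\{X\circ F:X\in\Gcont\}\,.
\]
\end{proposition}

\begin{proof}
Let $F\in\Gs$. By Lemma~\ref{lem:maps} and Proposition~\ref{prop:comp},
$X\mapsto X\circ F$ is an isomorphism from $\G^s(TM)$ onto $T_F\Diff$. Since
$F$ is contact, $F^*$ acts bijectively on continuous sections of $H^*$, and
$F^*\dH f=\dH(f\circ F)$ for $f\in C^1$. Differentiating the formula for
$\Phi$ gives
\begin{equation}\label{eq:DPhi}
   D\Phi_F(X\circ F)
   =F^*\sum_i\bigl((Xa_i)\,\dH x^i+a_i\,\dH X^i\bigr)=F^*LX\,.
\end{equation}
So the range of $D\Phi_F$ is $F^*\cZ$, and its kernel is the space in the
statement.

For $g\in\G^s$ and $\beta\in\G^s(H^*)$, equation \eqref{eq:span} gives
\[
   F^*(\dH g+\beta)=\dH(g\circ F)+\sum_j\bigl(\beta(X_j)\circ F\bigr)\,\dH F^j .
\]
This lies in $\cZ$ by Propositions~\ref{prop:comp} and \ref{prop:W}. The
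same is true with $F^{-1}$ in place of $F$, so $F^*\cZ=\cZ$. Thus $D\Phi_F$
is surjective at every zero of $\Phi$, and the implicit function theorem in
Hilbert spaces completes the proof.
\end{proof}

\subsection{The closure of the smooth contact diffeomorphisms}

To pass from $\Gs$ to $\Dcont$, we use a theorem of Edelstein \cite{Ed}:
\emph{if $C$ is a nonempty closed subset of a Hilbert space, then the points
that have a nearest point in $C$ are dense.}

\begin{theorem}\label{thm:manifold}
For $s\ge2n+4$, $\Dcont$ is open and closed in $\Gs$. It is therefore a
smooth Hilbert manifold, and a closed submanifold of $\Diff$, modelled on
$\Gcont\simeq\G^{s+1}(M)$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:regular} and \eqref{eq:gen}, only openness needs
proof. Let $F\in\Dcont$, and let $\phi_t$ be the flow of a smooth contact
vector field $X$. The curve $t\mapsto\phi_t\circ F$ is smooth by
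Lemma~\ref{lem:left}, lies in $\Dcont$ by Theorem~\ref{thm:group}, and has
initial velocity $X\circ F$. These velocities are dense in $T_F\Gs$.

Now take a chart of $\Gs$, centred at a given point of $\Dcont$, whose image
contains the closed unit ball of a Hilbert space. Let $C$ be the part of
this ball corresponding to $\Dcont$. It is closed and contains $0$. Suppose
that $|p|<1/2$ and that $p$ has a nearest point $q$ in $C$. Then
$|q-p|\le|p|$, so $|q|<1$. Hence $p-q$ is orthogonal to the velocity at $q$
of each of the curves above. These velocities are dense, so $p=q\in C$. By
Edelstein's theorem such points $p$ are dense in the ball $|p|<1/2$. Since
$C$ is closed, it contains that ball.
\end{proof}

\begin{remark}\label{rem:cover}
Theorems~\ref{thm:group} and \ref{thm:manifold} remain true when $H$ has no
global contact form. Section~\ref{sec:group} does not use one. The double
cover of coorientations has a contact form with $\sigma^*\eta=-\eta$, where
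$\sigma$ is the deck transformation. A contact diffeomorphism of $M$, and
every map near it, lifts to a $\sigma$-equivariant map, on which $\Phi$ is
odd. Each odd element $LX$ of $\cZ$ is also the image of the invariant field
$\frac12(X+\sigma^*X)$. The last two proofs therefore apply with $\cZ$ and
$\G^{s+1}$ replaced by their odd parts.
\end{remark}

\subsection{Parameterization by contact vector fields}

The map $\Lambda$ also provides explicit coordinates. For small $X$, set
\[
   Q(X)=\Lambda(F_X)-\Lambda(\id)-D\Lambda_{\id}X\,,\qquad
   \Theta(X)=X+Q(X)\,.
\]
We have $L\Lambda(\id)=0$, and $LD\Lambda_{\id}=L$ by \eqref{eq:DPhi}. Hence
\begin{equation}\label{eq:straight}
   \Phi(F_X)=L\Theta(X)\,,\qquad \Theta(0)=0\,,\qquad D\Theta(0)=1\,.
\end{equation}
For each $s$, the inverse function theorem now shows that
$X\mapsto F_{\Theta^{-1}(X)}$ parameterizes the contact diffeomorphisms near
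the identity by small contact vector fields. In \cite[\S4.3]{BD1} the
parameterization is stated on a neighbourhood independent of $s$. To obtain
this as well, we isolate the terms of highest order. Put $s_0=2n+4$.

\begin{lemma}\label{lem:principal}
Let $W'(c,z)$ denote either $W(c,z)$ or $W(z,c)$. There is an $\R^N$-valued
linear differential operator $\mu$, of order at most one and with smooth
coefficients, such that for all $s>s_0$, $|I|=s$ and $\eps>0$,
\[
   \|X_IW'(c,z)-\mu(c)\,X_Iz\|_0\le
   \eps\|c\|_{s-1}\|z\|_s+C_{s,\eps}\|c\|_s\|z\|_{s-1}\,.
\]
\end{lemma}

\begin{proof}
We may take $c$ and $z$ smooth. Moving $X_I$ past the fixed smooth factors
in the definition of $W$, or expressing it through the $E_J$, produces
errors with fewer than $s$ derivatives. These are
$O(\|c\|_{s-1}\|z\|_{s-1})$, by Lemma~\ref{lem:Pi-s} applied with $s-1$. The
term of \eqref{eq:split} containing $S_1$ obeys the same bound. It is
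therefore enough to treat $E_I\Pi(c,E_jz)$ and $E_I\Pi(z,E_jc)$ in a chart,
for $0\le j\le2n$.

Expanding these gives terms $\Pi(E_Jc,E_Kz)$ and $\Pi(E_Kz,E_Jc)$ with
$|J|+|K|\le s+1$. Those with $|K|\le s-1$ are $O(\|c\|_s\|z\|_{s-1})$.
Indeed, Lemma~\ref{lem:Pi}(d) applies if $|J|=s+1$. Otherwise (c) applies,
since either $|K|\le s-n-3$ or $|J|\le n+3\le s-n-2$.

A term $\Pi(E_Jc,E_Kz)$ with $|K|\ge s$ has $|J|\le1$. As in the proof of
Lemma~\ref{lem:Pi}, and using Lemma~\ref{lem:smoothing}(ii), its $L^2$ norm
is at most a constant times
\[
   \|c\|_{s-1}\int_0^1t^{\theta-1}
   \min\bigl(\|z\|_s,\;t^{-s}\|z\|_0\bigr)\,dt\,.
\]
Splitting the integral at a small value of $t$ gives the required bound. The
only term left is
\[
   \Pi(E_Iz,E_jc)=-E_jc\;E_Iz+S_1E_Iz\;S_1E_jc-\Pi(E_jc,E_Iz)\,.
\]
Its first summand contributes to $\mu$, its second is $O(\|z\|_0\|c\|_{s-1})$,
and its third has just been estimated.
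\end{proof}

\begin{lemma}\label{lem:tame}
There is an open ball $\cB$ about $0$ in $\G^{s_0}(TM)$ such that, for
$s>s_0$, $X\in\cB\cap\G^s(TM)$ and $Y\in\G^s(TM)$,
\[
   \|DQ(X)Y\|_s\le\tfrac12\|Y\|_s+C(1+\|X\|_s)\|Y\|_{s-1}\,.
\]
The constant $C$ depends only on $s$ and on a bound for $\|X\|_{s-1}$.
\end{lemma}

\begin{proof}
For uniformly small $X$, the derivative of $X\mapsto\Lambda(F_X)$ in the
direction $Y$ is a finite sum of terms $W'(c,z)$ with $c=\phi(X)$ and
$z=\psi(X)\cdot Y$. Here $\phi$ and $\psi$ are fixed smooth, compactly
supported functions of $(x,X(x))$. By Lemma~\ref{lem:left}, $\phi(X)$ and
$\psi(X)$ have $\G^{s-1}$ norm at most $C$. By the chain rule and
Lemma~\ref{lem:product}, they have $\G^s$ norm at most $C(1+\|X\|_s)$. The
Leibniz rule and Lemma~\ref{lem:sobolev} then give, for $|I|=s$,
\[
   \|z\|_{s-1}\le C\|Y\|_{s-1}\,,\qquad
   \|X_Iz-\psi(X)\cdot X_IY\|_0\le C(1+\|X\|_s)\|Y\|_{s-1}\,.
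\]
Let $\cA(X)$ be the sum of the matrix-valued functions
$\mu(\phi(X))\otimes\psi(X)$. By Lemma~\ref{lem:principal}, for every
$\eps>0$,
\begin{multline*}
   \bigl\|X_I\bigl(DQ(X)Y\bigr)-\bigl(\cA(X)-\cA(0)\bigr)X_IY\bigr\|_0\\
   \le\eps\|Y\|_s+C_\eps(1+\|X\|_s)\|Y\|_{s-1}\,.
\end{multline*}
The map $\cA$ does not depend on $s$ or $I$, and it is continuous from
$\G^{s_0}$ to $C^0$. Choose $\cB$ so that the pointwise operator norm of
$\cA(X)-\cA(0)$ is at most $1/4$ for $X\in\cB$. Now take the $\ell^2$ sum
over $|I|=s$, with $\eps$ small, and use
$\|DQ(X)Y\|_{s-1}\le C\|Y\|_{s-1}$ for the derivatives of lower order.
\end{proof}

\begin{theorem}\label{thm:param}
There are open neighbourhoods $\cW$ and $\cU$ of $0$ in $\G^{2n+4}(TM)$ and
a map $\Psi:\cW\to\cU$ such that, for every $s\ge2n+4$:
\begin{enumerate}
\item[(i)] $\Psi$ restricts to a diffeomorphism from $\cW\cap\G^s(TM)$ onto
$\cU\cap\G^s(TM)$. It has the form $\Psi(X)=X+B(X)(X,X)$, where $B(X)$ is
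bilinear and depends smoothly on $X$.
\item[(ii)] $F_{\Psi(X)}$ is a contact diffeomorphism if and only if $X$ is
a contact vector field.
\item[(iii)] $X\mapsto F_{\Psi(X)}$ is a diffeomorphism from $\cW\cap\Gcont$
onto a neighbourhood of the identity in $\Dcont$.
\end{enumerate}
\end{theorem}

\begin{proof}
Shrink $\cB$ so that $X\mapsto F_X$ is a chart of $\mathcal{D}^{s_0}(M)$ on
$\cB$, and so that $DQ$ has norm at most $1/2$ on $\G^{s_0}(TM)$ there. Let
$\cW$ be the concentric open ball of half the radius, and let
$\cU=\cB\cap\Theta^{-1}(\cW)$. By the contraction principle,
$\Theta:\cU\to\cW$ has an inverse $\Psi$. Moreover, $\Psi(Y)$ is the limit
of the sequence $\xi_0=0$, $\xi_{k+1}=Y-Q(\xi_k)$ in $\cB$.

We claim that $d_k=\|\xi_{k+1}-\xi_k\|_s$ is summable when
$Y\in\cW\cap\G^s(TM)$. This holds for $s=s_0$. Suppose that $s>s_0$ and that
$d'_k=\|\xi_{k+1}-\xi_k\|_{s-1}$ is summable. With
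$\sigma_k=d_0+\dots+d_k$, Lemma~\ref{lem:tame} gives
$d_{k+1}\le\frac12d_k+C(1+\sigma_k)d'_k$, where $C$ is independent of $k$.
Summing, we find
\[
   \sigma_m\le2d_0+2C\sum_{k<m}(1+\sigma_k)\,d'_k\,.
\]
By the discrete Gronwall inequality, the $\sigma_m$ are bounded. This proves
the claim, so $\Psi(Y)\in\G^s(TM)$.

Similarly, for fixed $X\in\cB\cap\G^s(TM)$ and $Y\in\G^s(TM)$, the numbers
$d_k=\|DQ(X)^kY\|_s$ satisfy $d_{k+1}\le\frac12d_k+C'd'_k$, where $d'_k$ is
the corresponding $\G^{s-1}$ norm. By induction on $s$ they are summable, so
the Neumann series inverts $D\Theta(X)$ on $\G^s(TM)$. The inverse function
theorem now gives the first assertion of (i). The second is Taylor's formula
on the convex set $\cW\cap\G^s(TM)$.

Part (ii) follows from \eqref{eq:straight}. By (i) and (ii), the map in
(iii) is a diffeomorphism onto a connected open neighbourhood of the
identity in $\Gs$. This neighbourhood lies in $\Dcont$ by
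Theorem~\ref{thm:manifold}.
\end{proof}

\end{document}
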